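# A short, explicit proof of the Kohayakawa–Prömel–Rödl conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that $r_{\rm ind}(F,H)\le v(H)^{Cv(F)^2}$ for all graphs $F$ and $H$. The host graph is explicit, and the proof uses only double counting, one variance bound and the Cauchy–Schwarz inequality. It in fact gives the stronger bound $v(H)^{Cv(F)}$. The method also gives the multicolour version, and shows that Paley graphs attain the exponential bound for diagonal induced Ramsey numbers.

## 1. Introduction

The induced Ramsey number $r_{\rm ind}(F,H)$ is the least order of a graph $G$ such that every red–blue colouring of $E(G)$ contains a blue induced copy of $F$ or a red induced copy of $H$. Here "induced" always means induced in $G$. Throughout, $s=v(F)$ and $k=v(H)$.

### Previous results

Kohayakawa, Prömel and Rödl [8] proved that $r_{\rm ind}(F,H)\le k^{O(s\log\chi(H))}$ when $s\le k$ and $\chi(H)\ge2$. They conjectured that $r_{\rm ind}(F,H)$ is bounded by a polynomial in $k$ for every fixed $F$. Andrades, Campos, Filipe and Kats [1] and, independently, Zhong, Kashima and Mao [12] proved the conjecture in the form

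$$r_{\rm ind}(F,H)\le k^{Cs^2}\qquad\text{for all graphs }F,H. \tag{1}$$

The proof in [1] uses hypergraph containers. The proof in [12] avoids them, and is the simplest earlier proof that we know of.

Nenadov [10] then proved the bound $(2k/s)^{O(s)}$ for $s\le k$, which is optimal up to the constant in the exponent. He uses a recursive random construction, dependent random choice and the Sauer–Shelah inequality. Yang [11] has announced a bound of the same order, obtained with containers.

### What is new

We give a self-contained proof of the following theorem. The whole proof is Section 2.

**Theorem 1.** *If $s,k\ge 2$, then $r_{\rm ind}(F,H)\le (4s^2k)^{128s}$.*

Since $4s^2k\le 4^sk\le k^{3s}$, this gives (1) with $C=384$. (If $s=1$ or $k=1$, a one-vertex host suffices.) For $s\le k$ we have $4s^2k\le k^5$, so the theorem even gives $r_{\rm ind}(F,H)\le k^{640s}$. This does not improve Nenadov's bound, but it matches it, up to the constant in the exponent, when $k\ge s^{1+\varepsilon}$ for a fixed $\varepsilon>0$.

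The proof has two new ingredients.

1. An explicit host graph, whose two required properties both follow from a single variance bound.
2. A short argument showing that a colouring of a uniformly sparse graph with no blue induced $F$ has very few blue cliques of order $2s$. The idea is to add universal vertices to $F$, any one of which can stand in for a deleted vertex.

The table shows what these ingredients replace in [12].

| Step | Zhong–Kashima–Mao | This paper |
|---|---|---|
| Host graph | Random | Explicit |
| Large sets meet the blow-ups of $H$ evenly | Incidence estimate, Chernoff's inequality, a second tail bound, union bound over all sets | The variance bound (2) |
| Edge distribution | Cut-norm bound from McDiarmid's inequality, union bound over all pairs of sets | The same bound (2) |
| Making a copy of $F$ induced | Telescoping cut-norm counting lemma | Union bound over the non-edges of $F$ |
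| Exponent obtained | $O(s^2)$ | $O(s)$ |

Section 3 contains two further applications, which are not needed for Theorem 1.

### Borrowed ideas

Building the host from edge-disjoint blow-ups of $H$, and counting transversals in each, comes from [8]. The greedy clique count is the Erdős–Szekeres argument [5], used in the same way in [1, 12]. Fixing the images of all but two vertices is the standard step in counting lemmas, and was applied to this problem in [12]. Sparse hosts were used for induced Ramsey problems in [7], and a one-sided sparseness condition like ours is studied in [6]. Sampling by pairwise independence is classical; see [3].

## 2. Proof of Theorem 1

Call an ordered pair $(x,y)$ of vertices of $G$ *close* if $x=y$ or $xy\in E(G)$. An *ordered $t$-clique* is a sequence of $t$ pairwise adjacent vertices. Vertex sets $S,T$ need not be disjoint.

### No blue induced $F$ means few blue cliques

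**Lemma 2.** *Let $G$ be an $n$-vertex graph such that, whenever $|S|,|T|\ge m$, at most $|S||T|/s^2$ pairs in $S\times T$ are close. Then a colouring of $E(G)$ with no blue induced $F$ has at most $(2s^2mn)^s$ blue ordered $2s$-cliques.*

*Proof.* Form $F_j$ from $F$ by adding $j$ new vertices, adjacent to each other and to all of $F$. A *blue map* of a graph is a map of its vertices into $V(G)$, not necessarily injective, that sends edges to blue edges. Let $N_j$ be the number of blue maps of $F_j$. There are at most $N_s$ blue ordered $2s$-cliques, and $N_0\le n^s$. So it suffices to show that $N_j\le 2s^2mN_{j-1}$ for $j\ge1$.

Fix a non-edge $uv$ of $F$. For each blue map $\psi$ of $F_j-u-v$, let $S_\psi$ be the set of images of $u$ that extend $\psi$ to a blue map of $F_j-v$. Define $T_\psi$ in the same way with $u$ and $v$ exchanged. Since $uv$ is not an edge, the extensions of $\psi$ to a blue map of $F_j$ correspond exactly to the pairs in $S_\psi\times T_\psi$.

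Each of $F_j-v$ and $F_j-u$ contains a spanning copy of $F_{j-1}$, because a new vertex can stand in for the deleted one. Hence

$$\sum_\psi|S_\psi||T_\psi|=N_j,\qquad \sum_\psi|S_\psi|\le N_{j-1},\qquad \sum_\psi|T_\psi|\le N_{j-1}.$$

Any product $S\times T$ contains at most $|S||T|/s^2+m(|S|+|T|)$ close pairs: the first term suffices if both sets have size at least $m$, and the second suffices otherwise. So at most $N_j/s^2+2mN_{j-1}$ blue maps of $F_j$ send $(u,v)$ to a close pair.

Every blue map of $F_j$ sends some non-edge of $F$ to a close pair. Otherwise it would be injective on $F$ and give a blue induced copy of $F$. As $F$ has at most $s^2/2$ non-edges,

$$N_j\le \tfrac12N_j+s^2mN_{j-1},$$

as required. ∎

### The host graph

**Lemma 3.** *Let $H$ have $k\ge2$ vertices, and let $h\ge k$ and $q\ge(4h)^4$ be powers of two. Put $n=q^4$ and $m=n/q^{1/4}$. There is an $n$-vertex graph $G$ such that, for all vertex sets $S,T$ of size at least $m$:*

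*(a) at most $(2k/h)|S||T|$ pairs in $S\times T$ are close;*

*(b) in every red–blue colouring of $E(G)$ with no red induced $H$, the set $S$ spans at least $|S|^2/(2h^2)$ blue edges.*

*Proof.* **Construction.** Add isolated vertices to $H$ to obtain a graph $H^+$ on $h$ vertices. Fix any map $\pi:\mathbb F_q\to V(H^+)$ that takes each value $q/h$ times.

The vertices of $G$ are the $q^4$ pairs $(f,g)$ of polynomials of degree at most one over $\mathbb F_q$. For $a,b\in\mathbb F_q$, the *block* $(a,b)$ consists of the $q^3$ vertices with $f(a)=b$. It splits into $h$ *cells*

$$C_{a,b,v}=\{(f,g): f(a)=b,\ \pi(g(a))=v\},\qquad v\in V(H^+),$$

each of size $n/(qh)$. Every vertex lies in exactly $q$ cells, one for each $a$.

Call two distinct vertices *siblings* if they have the same $f$. Two distinct non-siblings share at most one block, since different polynomials of degree at most one agree at no more than one point. Join two non-siblings if and only if they lie in cells $C_{a,b,u}$ and $C_{a,b,v}$ of a common block with $uv\in E(H)$. Thus, if we choose one vertex from each cell of a block and no two are siblings, they induce a copy of $H^+$.

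**The variance bound.** Fix $S$, and for each cell $C$ put $d_C=|S\cap C|-|S|/(qh)$. We claim that

$$\sum_C|d_C|\le n\sqrt q. \tag{2}$$

Choose signs $\varepsilon_C=\pm1$ with $\varepsilon_Cd_C=|d_C|$, and let $Z(x)=\sum_{C\ni x}\varepsilon_C$. For a uniformly random vertex $x=(f,g)$, the $q$ pairs $(f(a),g(a))$ are pairwise independent, because the values of $f$ and $g$ at two points can be prescribed in exactly one way. So $Z$ is a sum of $q$ pairwise independent $\pm1$ variables, and $\operatorname{Var}Z\le q$. Since $\mathbb EZ=\sum_C\varepsilon_C/(qh)$,

$$\sum_C|d_C|=\sum_{x\in S}\big(Z(x)-\mathbb EZ\big)\le n\,\mathbb E|Z-\mathbb EZ|\le n\sqrt q.$$

**Proof of (a).** Write $C_{a,b,u}\sim C_{a,b,v}$ if $u=v$ or $uv\in E(H)$. Each cell is related to at most $k$ cells, and every close pair lies in some $C\times C'$ with $C\sim C'$. So, by (2), the number of close pairs in $S\times T$ is at most

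$$\sum_{C\sim C'}|S\cap C||T\cap C'|\le\sum_{C\sim C'}\Big(\frac{|S|}{qh}|T\cap C'|+|d_C|\frac n{qh}\Big)\le\frac kh\Big(|S||T|+\frac{n^2}{\sqrt q}\Big).$$

This proves (a), since $n^2/\sqrt q=m^2\le|S||T|$.

**Proof of (b).** Fix a block $(a,b)$, let $t=t_{a,b}=\min_v|S\cap C_{a,b,v}|$, and select $t$ vertices of $S$ in each of its cells. There are $t^h$ ways to choose one selected vertex from each cell. Each choice contains a blue edge or a pair of siblings, as there is no red induced $H$. A given pair lies in at most $t^{h-2}$ choices, so there are at least $t^2$ such pairs. The block contains at most $q^3\cdot q^2$ sibling pairs, so it contains at least $t^2-q^5$ blue edges inside $S$.

Now $t_{a,b}\ge |S|/(qh)-\sum_v|d_{C_{a,b,v}}|$, and $n/\sqrt q=m/q^{1/4}\le|S|/(4h)$. Summing over the $q^2$ blocks and using (2), we get

$$\frac1q\sum_{a,b}t_{a,b}\ge\frac{|S|}h-\frac n{\sqrt q}\ge\frac{3|S|}{4h}.$$

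Every edge lies in only one block. By Cauchy–Schwarz, the number of blue edges in $S$ is therefore at least

$$\sum_{a,b}(t_{a,b}^2-q^5)\ge\Big(\frac1q\sum_{a,b}t_{a,b}\Big)^2-\frac{n^2}q\ge\frac{9|S|^2}{16h^2}-\frac{|S|^2}{16h^2}=\frac{|S|^2}{2h^2}.\qquad∎$$

### Completing the proof

Let $h$ be the power of two with $2s^2k\le h<4s^2k$. Take $G$ from Lemma 3 with $q=h^{32s}$, so that $n=h^{128s}$ and $m=n/h^{8s}$. Put $\rho=h^{-3}$. Suppose that a colouring of $G$ has no blue induced $F$ and no red induced $H$.

By (b), the blue degrees within any set $S$ of size at least $m$ sum to at least $2\rho|S|^2$. Degrees below $\rho|S|$ contribute at most $\rho|S|^2$ to this sum. So at least $\rho|S|$ vertices of $S$ have at least $\rho|S|$ blue neighbours in $S$.

Start with $S=V(G)$, choose such a vertex, replace $S$ by the blue neighbourhood of that vertex in $S$, and repeat. We can do this $2s$ times, since $\rho^{2s}n\ge m$, and there are at least $\rho^in$ choices at step $i$. Hence there are at least

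$$\prod_{i=1}^{2s}\rho^in=(\rho^{2s+1}n^2)^s$$

blue ordered $2s$-cliques.

By (a) and Lemma 2, there are at most $(2s^2mn)^s$. Therefore $\rho^{2s+1}n\le2s^2m$, that is, $h^{2s-3}\le2s^2$. This is false, because $s\ge2$ and $h>2s^2$. So $r_{\rm ind}(F,H)\le n\le(4s^2k)^{128s}$. ∎

## 3. Two further applications

Both applications use a multicolour form of the greedy clique count.

**Lemma 4.** *Let $0<\alpha\le1$. Suppose that the edges of an $n$-vertex graph are $r$-coloured, and that every set $S$ of size at least $m$ spans at least $\alpha|S|^2$ edges of some one colour. If $M=\alpha^{2rs}n\ge m$, then some colour has at least $M^{2s}$ ordered $2s$-cliques.*

*Proof.* We prove the following for integers $t_1,\dots,t_r\ge0$, by induction on $t=t_1+\dots+t_r$: if $|S|\ge\alpha^{-t}M$, then for some $i$ the set $S$ contains at least $M^{t_i}$ ordered $t_i$-cliques of colour $i$. The lemma is the case $t_1=\dots=t_r=2s$.

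The statement is trivial if some $t_i$ is zero. Otherwise, choose a colour $i$ with at least $\alpha|S|^2$ edges in $S$. As before, at least $\alpha|S|\ge M$ vertices of $S$ have a colour-$i$ neighbourhood in $S$ of size at least $\alpha|S|$. Apply the induction hypothesis to each of these neighbourhoods, with $t_i$ decreased by one. If some application returns a colour other than $i$, we are done. If all return colour $i$, we obtain at least $M\cdot M^{t_i-1}$ ordered $t_i$-cliques of that colour. ∎

### More colours

Define $r_{\rm ind}(F_1,\dots,F_r,H)$ analogously, with $r+1$ colours. Theorem 1.2 of [1] bounds it by $k^{Cr^2s^2}$ when every $F_i$ has $s$ vertices and $k\ge Cr$. The following is stronger, since $4rs^2k\le k^{3s}$ for $k\ge r$ and $s,k\ge2$.

**Theorem 5.** *If $F_1,\dots,F_r$ have $s\ge2$ vertices each and $H$ has $k\ge2$ vertices, then*
$$r_{\rm ind}(F_1,\dots,F_r,H)\le(4rs^2k)^{208rs}.$$

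*Proof.* Apply Lemma 3 with $2rs^2k\le h<4rs^2k$ and $q=h^{52rs}$, so that $n=h^{208rs}$ and $m=n/h^{13rs}$. Suppose that there is no induced $H$ in the last colour.

By (b), the edges in the first $r$ colours satisfy the density hypothesis of Lemma 4 with $\alpha=h^{-3}\le1/(2rh^2)$. Here $M^2=h^{rs}mn>2s^2mn$, and in particular $M\ge m$. So some colour $i\le r$ has more than $(2s^2mn)^s$ ordered $2s$-cliques. By (a) and Lemma 2, there is an induced $F_i$ in colour $i$. ∎

### The diagonal case

Aragão, Campos, Dahia, Filipe and Marciano [2] proved that the $r$-colour induced Ramsey number of an $s$-vertex graph is at most $r^{O(rs)}$. For $r=2$ this settled a conjecture of Erdős. Their proof uses a random host and containers. A variant of Lemma 2 gives their bound for an explicit host.

For a prime power $n\equiv1\pmod4$, the *Paley graph* $P_n$ has vertex set $\mathbb F_n$, with $x$ adjacent to $y$ when $x-y$ is a nonzero square. For two colours, Conlon, Fox and Sudakov [4] showed that a Paley graph of order $2^{O(s\log s)}$ suffices.

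**Theorem 6.** *Let $r,s\ge2$, and let $n\ge(8r)^{10rs}$ be a prime power with $n\equiv1\pmod 4$. In every $r$-colouring of $E(P_n)$, some colour contains an induced copy of every $s$-vertex graph.*

**Lemma 7.** *Let $G$ be an $n$-vertex graph such that, whenever $|S|,|T|\ge m$, at least $|S||T|/4$ pairs in $S\times T$ are not close. Then a colouring of $E(G)$ with no blue induced $F$ has at most $(s^216^smn)^s$ blue ordered $2s$-cliques.*

*Proof.* For a set $D$ of non-edges of $F$, let $N_j(D)$ count the blue maps of $F_j$ that send no pair of $D$ to a close pair. Put $N_j^*=\max_D4^{|D|}N_j(D)$. Let $D_v$ be the set of pairs in $D$ that do not contain $v$, so that $|D_v|\ge|D|-s$.

Let $j\ge1$, and let $uv\notin D$ be a non-edge of $F$. Let $\psi$ range over the maps on $F_j-u-v$ that satisfy all the constraints defining $N_j(D)$ which involve neither $u$ nor $v$. Let $S_\psi$ and $T_\psi$ be the sets of images of $u$ and of $v$ that satisfy their respective constraints. As in Lemma 2,

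$$\sum_\psi|S_\psi||T_\psi|=N_j(D),\qquad\sum_\psi|S_\psi|\le N_{j-1}(D_v),\qquad\sum_\psi|T_\psi|\le N_{j-1}(D_u).$$

For the first inequality, a new vertex can again stand in for $v$, because $D_v$ imposes no condition on $v$. The second is symmetric.

For all $S$ and $T$, the product $|S||T|$ is at most $m(|S|+|T|)$ plus four times the number of non-close pairs in $S\times T$. Summing over $\psi$ and multiplying by $4^{|D|}$ gives

$$4^{|D|}N_j(D)\le4^{|D|+1}N_j(D\cup\{uv\})+2m4^sN_{j-1}^*.$$

Add the missing non-edges to $D$ one at a time. After at most $s^2/2$ steps, $D$ contains them all, and then $N_j(D)=0$. Hence $N_j^*\le s^24^smN_{j-1}^*$. Since $N_0^*\le(4^sn)^s$, the number of blue ordered $2s$-cliques is at most $N_s(\emptyset)\le N_s^*\le(s^216^smn)^s$. ∎

*Proof of Theorem 6.* The graph $P_n$ is $(n-1)/2$-regular, and its other eigenvalues are $(-1\pm\sqrt n)/2$; see [9]. So subtracting $1/2$ from every entry of its adjacency matrix leaves a matrix of operator norm at most $\sqrt n$. Thus the number of adjacent pairs in $S\times T$ differs from $|S||T|/2$ by at most $\sqrt{n|S||T|}$.

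Put $m=8\sqrt n$. If $|S|,|T|\ge m$, then this error is at most $|S||T|/8$, and so is the number of equal pairs in $S\times T$. Hence Lemma 7 applies. Also, $S$ spans at least $3|S|^2/16$ edges, so the density hypothesis of Lemma 4 holds with $\alpha=1/(8r)$. Since $\sqrt n\ge(8r)^{5rs}$,

$$M^2=(8r)^{-4rs}n^2\ge\tfrac18(8r)^{rs}mn\ge\tfrac18\,256^smn>s^216^smn.$$

In particular $M\ge m$. By Lemma 4, some colour has more than $(s^216^smn)^s$ ordered $2s$-cliques. By Lemma 7, this colour contains an induced copy of every $s$-vertex graph. ∎
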